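\documentclass[reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\mA}{\mathcal A}
\newcommand{\mS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\arraystretch}{1.2}

\begin{document}

\title[Unimodal plane branches in positive characteristic]{Unimodal Parametric Plane Branches in Positive Characteristic: a Corrected Classification with a Computer-Free Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2023 Binyamin, Greuel, Mehmood and Pfister gave tables of the unimodal parametric plane branches over an algebraically closed field of characteristic $p>0$. Their proof rests on several dozen computations with {\sc Singular}. We prove the classification by hand, for all $p$, from one elimination lemma and one dimension count. The tables have to be corrected: for every $p$ they contain branches which are not unimodal, and for several small $p$ they omit branches which are. We give the complete corrected lists of normal forms.
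\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Preliminaries}

Since Arnold's work \cite{A}, singularities have been sorted by their modality, the number of parameters needed to describe their neighbours. A plane curve can be deformed through its equation or through its parameterization, and we are concerned with the latter. In characteristic $0$ the simple parametric plane branches were found by Bruce and Gaffney \cite{BG} and the unimodal ones by Ishikawa and Janeczko \cite{IJ}; see also \cite{HH,MP}, and \cite{GMP} for space curves. In characteristic $p>0$ simple branches were studied in \cite{MP1,N2}. Unimodal branches are the subject of the paper \cite{BGMP} by Binyamin, Greuel, Mehmood and Pfister, which is the only earlier treatment known to us.

Their main theorem \cite[Theorem 3.5]{BGMP} says that a branch is unimodal if and only if it occurs in one of four tables. \emph{As printed, this is false for every $p$.} For $p=3$ the tables contain only branches with semigroup $\langle3,5\rangle$, and these are simple (as is also known from \cite{GK,N2}). For $p\ne3$ they contain $(t^3,t^k)$ for all large $k$ prime to $3$, but this branch is at least bimodal once $k\ge5p+12$. We therefore prove a corrected statement, Theorem \ref{main}. It has the same scope: a necessary and sufficient condition for every $p>0$, with normal forms depending on at most one parameter. Remark \ref{compare} compares the two statements.

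The proof uses no computer and no earlier classification. Its tools are
\begin{itemize}
\item an elimination lemma, which removes terms of a parameterization with the help of tangent vectors in any characteristic (Lemma \ref{elim}),
\item the coordinate change $(x,y)\mapsto(xu^n,yu^m)$, $u$ a unit, which acts on $(t^n,t^m(1+f))$ just by a substitution in $f$ (Lemma \ref{moves}),
\item a lower bound for the modality which is read off from the semigroup (Lemma \ref{count}).
\end{itemize}

Several ideas are borrowed. Short parameterizations and the forms $h\,dx-g\,dy$ go back to Zariski \cite{Z} and are the basis of \cite{HH}. Lemma \ref{elim} is a substitute for the complete transversals of \cite{BKP}, and the coordinate change above is a finite version of the familiar use of multiples of the Euler field. Dimension counts on jets are used for simple branches in \cite{N2}. The extra moduli in multiplicity $3$ arise as in Nguyen's classification of power series in one variable \cite{N1}.

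\medskip
Throughout, $K$ is algebraically closed of characteristic $p>0$, and $q_i$ denotes the largest power of $p$ dividing $i$.

\begin{defn}
A \emph{branch} is a pair $\psi=(x,y)=(\sum x_it^i,\sum y_it^i)$ of elements of $tK[[t]]$ such that the subring $R=K[[x(t),y(t)]]$ has finite codimension $\delta$ in $K[[t]]$. Branches are \emph{equivalent} if they differ by the group $\mathcal A$ of changes of the parameter $t$ and of the coordinates $x,y$. The \emph{semigroup} $\Gamma$ is the set of orders of non-zero elements of $R$; it has $\delta$ gaps. Its least positive element $a$ is the \emph{multiplicity}. If $a>1$, let $b$ be the least element of $\Gamma$ not divisible by $a$. We call $(a,b)$ the \emph{type} of $\psi$.
\end{defn}

By interchanging $x,y$ and subtracting powers of $x$ from $y$ we can arrange that $\ord x=a$ and $\ord y=b$. Then $1,y,\dots,y^{a-1}$ is a $K[[x]]$-basis of $R$. If $a,b$ are coprime, the orders of these elements are distinct modulo $a$, so $\Gamma=\langle a,b\rangle$ and $\delta=(a-1)(b-1)/2$.

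\section{Semicontinuity and Modality}

Neighbourhoods and limits refer to the Zariski topology on jets of high order. Put $\rho_j=\#(\Gamma\cap[0,j))$.

\begin{lem}\label{semi}
Near a given branch, $\rho_j$ does not decrease, while $\delta$ and the lexicographically ordered type do not increase. All nearby branches are determined up to equivalence by their jets of one fixed order.
\end{lem}

\begin{proof}
The number $\rho_j$ is the rank of the family of monomials in $x,y$ modulo $t^j$. This gives the claims on $\rho_j$ and on the type. Take $j=4\delta+2$. A nearby semigroup has at most $\delta$ gaps below $j$, so each $i$ with $2\delta<i<j$ is a sum of two of its elements. It therefore contains all $i>2\delta$ and has at most $\delta$ gaps. Moreover $t^jK[[t]]$ lies in the square of the maximal ideal of the nearby ring, so terms of order $\ge j$ can be altered at will by a change of coordinates.
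\end{proof}

\begin{defn}[\cite{GN,BGMP}]
By Rosenlicht's theorem the space of jets of a fixed high order is a finite disjoint union of invariant locally closed sets $X_i$ with geometric quotients $X_i/\mA$. The modality of an open set $V$ is the largest dimension of the image of a set $V\cap X_i$ in $X_i/\mA$. The \emph{modality} of $\psi$ is the minimum of these numbers over all neighbourhoods $V$ of $\psi$. \emph{Simple} and \emph{unimodal} mean modality $0$ and $1$.
\end{defn}

\begin{lem}\label{mod}
\begin{enumerate}
\item If all branches near $\psi$ are equivalent to members of finitely many families of dimension $\le r$, then $\psi$ has modality $\le r$.
\item If a dense open subset of an irreducible family meets each equivalence class in codimension $\ge r$, then all branches in the family have modality $\ge r$.
\item A limit of branches of modality $\ge r$ has modality $\ge r$.
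\end{enumerate}
\end{lem}

\begin{proof}
(1) and (3) are immediate from the definition. In (2), every non-empty open subset of the family contains a smaller one which lies in a single $X_i$ and maps to $X_i/\mA$ with fibres of codimension $\ge r$.
\end{proof}

\section{Methods of proof and statement of results}\label{methods}

Consider a type $(a,b)$ whose entries are not both divisible by $p$. Put $(n,m)=(a,b)$ if $p\nmid a$, and $(n,m)=(b,a)$ otherwise. After extracting an $n$-th root, a branch of this type becomes
\[
x=t^n,\qquad y=t^m(1+f),\qquad f=\sum_{i>0}c_it^i.
\]
We call $i$ the \emph{weight} of $c_it^i$ and always write
\[
d=\ord f,\qquad F=1+f,\qquad G=tf'.
\]

Give the variables $x,y$ the degrees $n,m$. Let $U$ be the group of coordinate changes $(X,Y)=(x+g,y+h)$, where $g$ and $h$ have only terms of degree $>n$ and $>m$ respectively. An element $u\in U$ sends $f$ to the series $uf$ defined by
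\[
X=\tau^n,\qquad \tau=t+\cdots,\qquad Y=\tau^m\bigl(1+(uf)(\tau)\bigr).
\]
Monomials of degree $\le b$ have distinct degrees. Hence all elements of $R$ of orders $>n$ and $>m$ occur as $g$ and $h$, and equivalence of branches is generated by $U$ and the scalings $f(t)\mapsto f(\alpha t)$. Scaling allows us to make $c_d=1$. A change of $f$ in weights $\ge i$ changes $g/t^n$ and $h/t^m$ only in weights $>i$. Therefore
\begin{equation}\label{tri}
uf_1-uf_2\ \text{ and }\ f_1-f_2\ \text{ have the same leading term.}
\end{equation}

\begin{defn}
A \emph{move} is a family $u_\eps\in U$ with coefficients in $K[\eps]$ and $u_0=\mathrm{id}$. Write $u_\eps f=f+\eps v(t)+\eps^2\theta(\eps,t)$. We call $v$ the \emph{tangent vector}, $w=\ord v$ the \emph{weight} and $\nu=\ord_t\theta$ the \emph{error} of the move at $f$. A weight $w$ is \emph{free} at $f$ if it is the weight of a move with $\nu>w$.
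\end{defn}

All free weights can be removed, together with the weight of one further, arbitrary move.

\begin{lem}[Elimination]\label{elim}
Let $L$ be a set of weights which are free at $f$, containing all large integers.
\begin{enumerate}
\item The orbit $Uf$ contains a series with no terms of weight in $L$, which agrees with $f$ below the first such term of $f$.
\item Suppose that $f$ has no terms of weight in $L$ and has a move of weight $w$ and error $\nu$. Then $Uf$ contains a series with no terms of weight in $L\cup\{w\}$, which agrees with $f$ modulo $t^{\min(w,\nu)}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $i\in L$ choose a move with $u^{(i)}_\eta f=f+\eta t^i+O(t^{i+1})$. By \eqref{tri},
\[
u\,u^{(i)}_\eta f=uf+\eta t^i+O(t^{i+1})\qquad\text{for every }u\in U.
\]
So the weights in $L$ can be removed in increasing order. After finitely many steps the remaining tail of $y$ lies in $R$ and is subtracted. This proves (1).

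For (2) start from the given move $u_\eps$ and remove the weights $i\in L$, $i<w$, from $u_\eps f$ in the same way. Each $\eta$ is now a polynomial divisible by $\eps^2$, and it is zero if $i<\nu$. The resulting coefficient of $t^w$ is thus a polynomial in $\eps$ with non-zero linear term. Take one of its roots for $\eps$, and then remove the remaining weights in $L$.
\end{proof}

\begin{lem}\label{moves}
Let $\gamma>0$ and $g,h\in R$.
\begin{enumerate}
\item If $\ord g\ge n+\gamma$ and $\ord h\ge m+\gamma$, the \emph{linear move} $(x+\eps g,y+\eps h)$ has
\[
v=t^{-m}(h-gy'/x'),\qquad \nu\ge2\gamma.
\]
If $p\mid m$ and $\ord h\ge m+d+\gamma$, then $\nu\ge\min(d+2\gamma,q_m\gamma)$.
\item If $g=t^\gamma+\cdots$, the \emph{Euler move} $(x(1+\eps g)^n,y(1+\eps g)^m)$ acts on $f$ by a substitution $t\mapsto t(1-\eps t^\gamma+\cdots)$. It changes the term $c_it^i$ by
\begin{equation}\label{euler}
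-(i/q_i)\,c_i\,\eps^{q_i}\,t^{i+q_i\gamma}+\text{terms of higher weight}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $t=\tau-\eps(g/x')(\tau)+\cdots$, and the coefficient of $\eps^j$ in $t/\tau$ has order $\ge j\gamma$. Substitute this in $Y=t^m+t^mf+\eps h$. For the last claim note that $(t/\tau)^m$ is a $q_m$-th power.

(2) Here $\tau=t(1+\eps g)$ and $Y=\tau^m(1+f(t))$.
\end{proof}

Let $D$ be the finite set of all $i>0$ such that $m+i\notin\Gamma$ and, in case $p\nmid m$, also $n+i\notin\Gamma$. We call $f$ \emph{short} if all its terms have weight in $D$.

\begin{cor}\label{rules}
The following weights are free at $f$.
\begin{enumerate}
\item[(R1)] Every $i\notin D$. In particular $f$ can be made short.
\item[(R2)] $e+\gamma$, where $e$ is the least weight in $f$ prime to $p$, $\gamma\in\Gamma$ and $(p-1)\gamma>e-d$. If $p\nmid d$, these are all $d+\gamma$ with $0<\gamma\in\Gamma$.
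\item[(R3)] $d+\gamma$, if $p\mid m$, $p\nmid d$, $n+\gamma\in\Gamma$ and $(q_m-1)\gamma>d$.
\end{enumerate}
\end{cor}

\begin{proof}
Use a linear move with $g=0$ or $h=0$ for (R1), an Euler move for (R2), and a linear move with $h=0$ for (R3).
\end{proof}

To state the theorem we need some notation for the infinite series. For $p\neq3$ put
\[
(k_1,l_1;k_2,l_2)=\begin{cases}(p+9,\,2p+9;\ 4p+12,\,5p+12)&\text{if }p\ge5,\\ (8,\,10;\ 16,\,20)&\text{if }p=2.\end{cases}
\]
For $j=1,2$ let $Z_j$ be the set of branches
\[
(t^3,\ t^{k_j}A+t^{l_j}B+C),\qquad A,B,C\in K[[t^3]],
\]
where for $j=2$ we require $A$ and $B$ to be $K$-linearly dependent modulo $t^{3p}$. These sets are closed among the branches $(t^3,y)$.

For $p$ odd and type $(4,m)$, $m\in\{6,10\}$, a short $f$ is a non-zero odd series. Then $z=y^2-x^{m/2}$ has order $2m+d$, and the basis $1,y,z,yz$ shows that $\Gamma=\langle4,m,2m+d\rangle$. So $d$ is an invariant, and $\delta$ grows strictly with $d$. We put
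\[
d_m=\min\{d>0\mid d\text{ odd},\ p\text{ divides }d(d+2m)\}.
\]

In the tables an entry $f$ stands for $(t^a,t^b(1+f))$ if $p\nmid a$ and for $(t^a(1+f),t^b)$ if $p\mid a$. We abbreviate
\[
[i]=t^i,\qquad [i,j]=t^i+\lambda t^j,
\]
and $\lambda$ runs through $K$. Different entries are not claimed to be inequivalent.

\begin{thm}\label{main}
\begin{enumerate}
\item A branch is unimodal if and only if it is equivalent to an entry of Table \ref{t5} for $p\ge5$, of Table \ref{t2} for $p=2$, or of Table \ref{t3} for $p=3$.
\item A branch is simple if and only if it belongs, up to equivalence, to the following list $\mS$: multiplicity $\le2$; $(t^3,y)\notin Z_1$ for $p\ne3$; types $(3,4)$, $(3,5)$ for $p=3$; type $(4,5)$ for $p\ne2$; type $(4,6)$ with $d<d_6$ for $p\ge5$; type $(4,7)$ for $p\ne2,3,7,13$.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\caption{Unimodal branches, $p\ge5$}\label{t5}
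\begin{tabular}{|l|l|p{7.6cm}|}\hline
Type&Condition&Normal forms $f$\\\hline
$(3,k)$&in $Z_1\setminus Z_2$&$0$, $[d]$; $[d,d+3s]$ if $p\mid d$ and $1\le s\le p+1$\newline (here $0<d<k$ and $d\equiv k\bmod 3$)\\\hline
$(4,6)$&$d\ge d_6$ odd&$[d]$; $[d,d+2]$ if $p\mid d+12$; $[d,d+4]$ if $p\mid d$\\\hline
$(4,7)$&$p=7$&$[2,3]$, $[3]$, $[6]$, $[10]$, $0$\\
&$p=13$&$[2]$, $[6]$, $0$\\\hline
$(4,9)$&&$[1,2]$, $t+\frac{19}{18}t^2+\lambda t^6$, $[2]$, $[6]$, $[10]$, $0$\\\hline
$(4,10)$&$d<d_{10}$ odd&$[d,d+2]$\\\hline
$(4,11)$&$p\ne7,11$&$[2,3]$, $[3,6]$, $t^3+\frac{25}{22}t^6+\lambda t^{10}$, $[6]$, $[10]$, $[14]$, $0$;\newline $[10,14]$ if $p=5$\\\hline
$(5,6)$&$p\ge7$&$[2,3]$, $[3]$, $[8]$, $0$\\\hline
$(5,7)$&$p\ge11$&$[1,4]$, $[4,6]$, $[6]$, $[11]$, $0$\\
&$p=7$&$[1,2]$, $t+3t^2+\lambda t^4$, $t+3t^2+ct^4+\lambda t^9$ ($c=0,2$),\newline $[2,6]$, $[4]$, $[6,9]$, $[9]$, $[11]$, $[16]$, $0$\\\hline
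$(5,8)$&$p\ge7$&$[1,4]$, $[4,6]$, $[6,9]$, $[9]$, $[14]$, $0$\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Unimodal branches, $p=2$}\label{t2}
\begin{tabular}{|l|p{9.6cm}|}\hline
Type&Normal forms $f$\\\hline
$(3,k)$&as in Table \ref{t5}, with the same condition\\\hline
$(4,5)$&$[2,3]$, $[2,7]$, $[3]$, $[7]$, $0$\\\hline
$(4,6)$&the branches $(t^4+t^5,t^6(1+f))$ with $f=\lambda t$, $t+\lambda t^5$, $\lambda t^3$, $\lambda t^9$\\\hline
$(4,7)$&$[1]$\\\hline
$(5,6)$&$[1,3]$, $[3,7]$, $[7,8]$, $[8,13]$, $[13]$, $0$\\\hline
$(5,7)$&$[1,4]$\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Unimodal branches, $p=3$}\label{t3}
\begin{tabular}{|p{2.4cm}|p{8.6cm}|}\hline
Type&Normal forms $f$\\\hline
$(3,k)$,\newline $k=7,8,10,11$&$0$; $[d]$ for $d\in D$;\newline $[d,2d]$, $t^d+t^{2d}+\lambda t^{2d+3}$ for positive $d\in\{k-6,k-9\}$;\newline $[1,5]$, $[4,5]$ if $k=10$; $[2,7]$, $[4,5]$, $[5,7]$ if $k=11$\\\hline
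$(3,13)$&$[1,2]$ with $\lambda\ne0$, $t-t^2+\lambda t^5$, $t-t^2-t^5+\lambda t^8$, $[2]$\\\hline
$(3,14)$&$[1]$\\\hline
$(4,6)$, $d$ odd&$[d]$; $[d,d+2]$, $[d,d+4]$, $[d,d+8]$ if $3\mid d$\\\hline
$(4,7)$&$[2]$, $[6]$, $0$\\\hline
$(4,9)$&$[1,2]$, $[2,5]$, $[5,6]$\\\hline
$(5,6)$&$[1,2]$, $[2]$, $[7,8]$, $[8]$, $[13]$, $0$\\\hline
$(5,7)$&$[1,4]$, $[4,6]$, $[6,11]$, $[11]$, $0$\\\hline
$(5,8)$&$[1,4]$, $[4,6]$\\\hline
\end{tabular}
\end{table}

For the proof we call the following branches \emph{excluded}. Conditions on $d$ and $c_i$ refer to a short $f$.
\begin{itemize}
\item All $p$: $a\ge6$; $a=5$, $b\ge9$; $a=4$, $b\ge13$; the members of $Z_2$ if $p\ne3$.
\item $p$ odd: $(4,10)$ with $d\ge d_{10}$; $(4,11)$ if $p=3,7,11$; $a=5$ if $p=5$.
\item $p=3$: $a=3$, $b\ge16$; $(3,13)$ with $c_2=0$; $(3,14)$ with $c_1=0$; $(4,9)$ and $(5,8)$ with $d\ge6$.
\item $p=2$: $a\ge4$, $b\ge8$; $(5,7)$ with $d\ge4$; $(4,6)$ and $(4,7)$ if the coordinate of order $4$ has no term $t^5$.
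\end{itemize}
A branch is \emph{admissible} if it has a representative of the shape used in this list which is not excluded. Sections \ref{s5} and \ref{s23} reduce the admissible branches to normal forms. Section \ref{lower} bounds the modality from below, and Section \ref{upper} from above.

\begin{rem}\label{compare}
For $p\ge11$ the rows $(4,9)$ to $(5,8)$ of Table \ref{t5} are those of \cite{BGMP}. The following differences come in addition to the two named in the introduction. For $p=7$, type $(4,11)$ is not unimodal, while $(5,7)$ is. For $p=7,13$, type $(4,7)$ is unimodal. For $p=7,11$, the unimodal part of the series $(4,6)$ begins earlier. For $p=2$ the last three rows of Table \ref{t2} are absent from \cite{BGMP}, and for $p=3$ so is all of Table \ref{t3}.
\end{rem}

\section{Classification in characteristic $\ge5$}\label{s5}

The first two subsections also cover the small characteristics indicated there.

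\subsection{Multiplicity at most 3}
All smooth branches are equivalent. In multiplicity $2$ we have $D=\emptyset$ if $p\ne2$. If $p=2$, a short $f$ is odd, and (R2) reduces it to $0$ or $[d]$ with $d\in D$.

\begin{prop}\label{three}
Let $p\ne3$ and let $\psi=(t^3,y)$ have type $(3,k)$. If $\psi\notin Z_1$, it has a normal form $0$ or $[d]$, $d\in D$. If $\psi\notin Z_2$, it has one of these or a normal form $[d,d+3s]$ with $d\in D$, $p\mid d$ and $1\le s\le p+1$.
\end{prop}

\begin{proof}
Write $y=C+P+Q$, where the exponents in $C,P,Q$ are congruent to $0,k,2k$ modulo $3$. Subtracting $C$ and dividing by the unit $P/t^k\in K[[x]]$ gives $f=Q/P$. So $f=0$, or $f\in t^dK[[t^3]]$ with $d\equiv k$. The set $D$ consists of the weights $i\equiv k$ with $i\le M$, where $M=k-6$ if $p\nmid k$ and $M=k-3$ if $p\mid k$. Terms beyond $M$ can be discarded at the end by (R1).

The Euler move with $g=x^j$ preserves the shape of $f$. By \eqref{euler} it first changes $f$ in the weight
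\[
\phi(j)=\min\{i+3jq_i\mid c_i\ne0\},
\]
and it does so by a non-constant polynomial in $\eps$. Hence it removes the term of weight $\phi(j)$.

If $p\nmid d$ this leads to $[d]$. So we obtain $0$ or $[d]$ unless $p\mid d$ and $M\ge d+3$, which we now assume. Note that $3p\mid k-d$ if $p\mid k$. It follows that $k-d\ge k_1-p$. Thus either $d=p$ and $k\ge k_1$, or $k\ge l_1$. In both cases $\psi\in Z_1$.

If the second weight in $f$ is $e=d+3s$ with $s<p$, then $\phi(j)=e+3j$ for all $j\geq1$, and we obtain $[d,e]$. Assume therefore that $f\equiv c_dt^d\bmod t^{d+3p}$. If $p^2\nmid d$, remove the weight $\phi(1)=d+3p$, and for $p=2$ also $\phi(2)=d+12$. At most one weight in $(d,M]$ is now left, and it is at most $d+3p+3$, unless
\[
p^2\nmid d,\ \ k-d\ge3p+12\qquad\text{or}\qquad p^2\mid d,\ \ k-d\ge3p+6.
\]
We claim that $\psi\in Z_2$ in these cases. If $d=l_2-k_2$, then $k\ge k_2$, and $A=P/t^{k_2}$, $B=Q/t^{l_2}$ satisfy $B\equiv c_dA\bmod t^{3p}$. For all other $d$ we have $k\ge l_2$, and either $d>3p$, or $d=2p$ with $p\ge5$, or $d=p=2$. In the last two cases $k+d\equiv k_2\bmod3$ and $k+d\ge k_2+3p$. So in all three cases the one of $A,B$ which comes from $Q$ vanishes modulo $t^{3p}$.
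\end{proof}

\subsection{The series of multiplicity 4}\label{series}
Let $p$ be odd, $m\in\{6,10\}$, and let $f$ be short of type $(4,m)$.

\begin{lem}\label{double}
Put $\gamma=m-4$. There is a move with $\tau=t(1+\frac\eps4t^\gamma+\cdots)$ and
\[
u_\eps f=f-\tfrac14(2m+d)\,c_d\,\eps\,t^{d+\gamma}+O(t^{d+\gamma+1}).
\]
\end{lem}

\begin{proof}
Take $X=x+\eps y$. Let $Y$ be the power series obtained by expanding $y(1+\eps y/x)^{m/4}$ and replacing $y^2$ by $x^{m/2}$. Then $Y^2-X^{m/2}$ is divisible by $z=y^2-x^{m/2}$. The quotient is $1$ plus terms of degree $\ge\gamma$, and no monomial has degree $\gamma$. So the old and new values of $z$ along the branch satisfy $\tilde z(\tau)=z(t)(1+O(t^{\gamma+1}))$. As $z=t^{2m}(2f+f^2)$ has order $2m+d$, the formula follows.
\end{proof}

Thus $d+m-4$ is free if $p\nmid2m+d$. Let $p\nmid d$. For $m=10$, (R2) leaves only the weights $d,d+2,d+6$, so $d<d_{10}$ gives $[d,d+2]$. For $m=6$ it leaves $d,d+2$, which gives $[d]$, or $[d,d+2]$ if $p\mid d+12$. If $m=6$, $p\mid d$ and $p\ge5$, the only elements of $D$ above $d$ are $d+2,d+4$, and we get $[d,d+4]$.

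\subsection{The sporadic types of multiplicity 4 and 5}\label{sporadic}
The sets $D$ needed here and in Section \ref{s23} are as follows.
\[
\begin{array}{|c|l|l|l|}\hline
(a,b)&p\nmid ab&p\mid b&p\mid a\\\hline
(4,5)&2&1,2,6&2,3,7\\
(4,7)&2,6&2,3,6,10&1,2,5,6,9,13\\
(4,9)&1,2,6,10&1,2,5,6,10,14&\\
(4,11)&2,3,6,10,14&&\\
(5,6)&2,3,8&1,2,3,7,8,13&\\
(5,7)&1,4,6,11&1,2,4,6,9,11,16&\\
(5,8)&1,4,6,9,14&&\\\hline
\end{array}
\]
For each $d\in D$, strike out those larger elements of $D$ which are free by (R2) or (R3). If none survives, the normal form is $[d]$. If only $j$ survives, it is $[d,j]$. For instance, for $(5,8)$ and $d=4$ we strike out $9=4+5$ and $14=4+10$, and get $[4,6]$. For the types in $\mS$ nothing ever survives. For the other admissible types with $p\ge5$ we obtain the entries of Table \ref{t5}, except in three cases with several survivors.

\smallskip
\noindent\textbf{Cases 1 and 2:} type $(4,9)$ with $d=1$, and type $(4,11)$ with $d=3$. Here $m=d+8$ and $f=t^d+ct^{2d}+c't^{2d+4}$. The linear move with $g=-4x^2+\frac{4d}my$ and $h=-mxy$ has error $\ge8$ and tangent vector
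\[
t^4G-\tfrac dm\,t^{d+4}F(mF+G)=d\Bigl(2c-\frac{2m+d}m\Bigr)t^{2d+4}+\cdots.
\]
Lemma \ref{elim}(2) removes $c'$ unless $c=(2m+d)/2m$, that is, $c=\frac{19}{18}$ or $c=\frac{25}{22}$ respectively.

\smallskip
\noindent\textbf{Case 3:} $p=7$, type $(5,7)$ with $d=1$. Here $f=t+c_2t^2+ct^4+c_9t^9$. The linear moves with $h=x^2,xy,y^2,x^3$ and with $g=-5y,-5x^2,-5xy$ have the tangent vectors
\[
t^3,\quad t^5F,\quad t^7F^2,\quad t^8\qquad\text{and}\qquad t^2FG,\quad t^5G,\quad t^7FG.
\]
Every linear combination of them has error $\ge4$. We have $FG=t+(1+2c_2)t^2+\cdots$. If $c_2\ne3$, then $t^7FG-t^8$ (error $\ge14$) shows that $9$ is free, and $t^2FG-t^3$ removes the weight $4$. This gives $[1,2]$. If $c_2=3$, then $F^2=1+2t+O(t^3)$ and
\[
FG=t+2t^3+(4c+4)t^4+5ct^5+4ct^6+O(t^8).
\]
Subtracting multiples of $t^7F^2$ and $t^8$ from $t^2FG-t^3-2t^5F-(4c+2)t^5G$ leaves $5c(c-2)t^9+\cdots$. So $c_9$ can be removed unless $c=0$ or $c=2$.

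\section{Classification in characteristic $2,3$}\label{s23}

For type $(5,6)$ we can first achieve $c_p=0$. Indeed, the move $(x+\eps y,y)$ changes $c_p$ by a polynomial in $\eps$ of degree exactly $p$, whose top term comes from $t^6=\tau^6(1-\frac\eps5\tau+\cdots)^6$. After this, the procedure of \ref{sporadic} leaves at most one survivor for every admissible sporadic type, and it yields the rows of Tables \ref{t2} and \ref{t3}. For $p=2$, type $(4,5)$ and $d=2$, one uses (R2) with $e=3$ if $c_3\ne0$; otherwise $f=[2,7]$. It remains to treat type $(4,6)$, and multiplicity $3$ for $p=3$.

\subsection{Characteristic 2, type $(4,6)$}
If $\ord g=5+\gamma>5$, then $t^4+t^5+g=\tau^4+\tau^5$ for a unique $\tau=t(1+\omega)$ with $\omega\in tK[[t]]$. It is given by the recursion $\omega=g/t^5+\omega^4/t+\omega^4+\omega^5$. So an admissible branch can be written as $(t^4+t^5,t^6(1+f))$, and $U$ acts on $f$ if we normalize $X$ to $\tau^4+\tau^5$. The recursion shows that \eqref{tri}, Lemma \ref{elim} and the first assertion of Lemma \ref{moves}(1) still hold, the latter for $\ord g\ge5+\gamma$.

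Since $\ord(y^2+x^3)=13$, moves with $g=0$ reduce $f$ to $c_1t+c_3t^3+c_5t^5+c_9t^9$. We have
\[
y'/x'=c_1t^2+c_3t^4+O(t^6),\quad x^2=t^8+t^{10},\quad xy=t^{10}+(1+c_1)t^{11}+\cdots.
\]

\noindent\textbf{Case 1:} $c_1\ne0$. The pair $(g,h)=(y^2+x^3,0)$ shows that $9$ is free, and $(x^2,c_1xy)$ shows that $5$ is free if $c_1\ne1$. The pair $(y,c_1x^2)$ has weight $3$ and error $\ge2$. We obtain $\lambda t$ or $t+\lambda t^5$.

\noindent\textbf{Case 2:} $c_1=0$, $c_3\ne0$. The pair $(xy,c_3x^2y)$ shows that $9$ is free, and $(y,c_3xy)$ has weight $5$ and error $\ge2$. We obtain $\lambda t^3$.

\noindent\textbf{Case 3:} $c_1=c_3=0$. After the substitution $t\mapsto t+\eps t^2$ we have
\begin{align*}
x+\eps y&=t^4+t^5+O(t^8),\\
y+\eps^2x^2+(\eps^2+\eps^4)xy&=t^6+(c_5+\eps^2+\eps^4)t^{11}+O(t^{12}).
\end{align*}
Normalizing the first series does not change the second modulo $t^{12}$. So a suitable $\eps$ removes $c_5$, and we obtain $\lambda t^9$.

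\subsection{Characteristic 3, type $(4,6)$}
By \ref{series} we may assume $3\mid d$. The elements of $D$ above $d$ are $d+2,d+4,d+8$. If $c_{d+2}$ or $c_{d+4}$ is non-zero, then $d+8$ is free by (R2). If $c_{d+2}\ne0$, the move $(x+\eps y,y)$ has weight $d+4$. As $d$ is an invariant, we obtain $[d,d+2]$, $[d,d+4]$ or $[d,d+8]$.

\subsection{Characteristic 3, multiplicity 3}
Let $x=t^k$, $y=t^3F$ be short and not excluded, with $f\neq0$. Then $3\nmid d$, and (R2) removes the weights in $d+\Gamma$ above $d$. If $d\equiv-k\bmod3$, then (R3) removes all other weights above $3d/2$. The only survivor is $5$, for $k=11$ and $d=4$. This settles $k=4,5,14$ completely.

Let $d\equiv k$. Then $k=d+3r+3$ with $r\in\{1,2,3\}$, and the survivors are the $i\equiv2d$ with $d<i\le2d+3r$. Put $c_d=1$ and $c=c_{2d}$. The linear move given by $(-kg,h)$ has tangent vector $t^{-k}gG+t^{-3}h$. We use the following moves, the last two only for $r\ge2$, where $d\le2$.
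\[
\begin{array}{|l|l|l|}\hline
(g,h)&\text{tangent vector}&\gamma\\\hline
(xy^r,\,-d\cdot x)&v_1=t^{3r}(F^rG-d\cdot t^d)&3r\\
(xy/d,\,0)&v_2=t^3FG/d&3\\
(y^{r+2}/d,\,-y^2)&v_3=t^{3-d}F^{r+2}G/d-t^3F^2&3-d\\\hline
\end{array}
\]
Multiplying $(g,h)$ by $y$ multiplies the vector by $y$ and raises $\gamma$ by $3$. By Lemma \ref{moves}(1), a linear combination of these moves has error $\ge\min(d+2\gamma,3\gamma)$, where $\gamma$ is the least value involved. If $f$ has no term strictly between $d$ and $2d$, then
\[
v_1=d(r+2c)\,t^{2d+3r}+\cdots.
\]
For $r\ge2$ we have $v_2=t^{d+3}(1+(1+2c)t^d+\cdots)$ and $v_3=t^{d+3}\bigl(r+2c+(\binom{r+2}2+c-1)t^d+\cdots\bigr)$. Hence
\[
v_4:=v_3-(r+2c)v_2=\begin{cases}c(1-c)\,t^{2d+3}+\cdots&\text{if }r=2,\\-c(1+c)\,t^{2d+3}+\cdots&\text{if }r=3.\end{cases}
\]

\noindent\textbf{Case 1:} $r=1$. If $d\in\{4,5\}$ and $c_{2d-3}\ne0$, then $v_1$ has weight $2d$ and $yv_1$ shows that $2d+3$ is free. We obtain $[d,2d-3]$. Otherwise $v_1$ removes the weight $2d+3$ unless $c=1$.

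\noindent\textbf{Case 2:} $r=2$. If $c\ne0,1$, first remove the weight $2d+3$ by $v_4$; this may change $c$. Then, whatever $c$ is, $v_1$ or $yv_4$ has weight $2d+6$ and error $\ge2d+6$. It removes this weight without altering the lower terms.

\noindent\textbf{Case 3:} $r=3$, so $k=13$, $d=1$, $c\ne0$. The weight $11$ is free by $v_1$. All errors are $\ge5$, so $c$ will not change. If $c\ne-1$, then $8$ is free by $yv_4$, and $v_4$ removes the weight $5$. If $c=-1$, then modulo $t^9$
\begin{align*}
v_2&\equiv t^4-t^5-t^7-c_5t^8,\qquad yv_2\equiv t^7,\\
v_3&\equiv t^4-t^5+(1-c_5)t^7+(c_5-1)t^8.
\end{align*}
Hence $v_4+(1+c_5)yv_2\equiv-(1+c_5)t^8$, which removes the weight $8$ unless $c_5=-1$.

\smallskip
This gives the first three rows of Table \ref{t3}.

\section{Non-simple and non-unimodal parameterizations}\label{lower}

\begin{prop}\label{low}
The excluded branches have modality $\ge2$. The entries of Tables \ref{t5}--\ref{t3} and the members of $Z_1$ have modality $\ge1$.
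\end{prop}

The proof needs two lemmas. In the setting of Section \ref{methods} fix $N>0$ and put $I_j=\{i\in[1,N]\mid j+i\in\Gamma\}$. Let $E=I_n\cap I_m$ if $p\nmid m$, and $E=I_n$ if $p\mid m$. In both cases
\begin{equation}\label{chi}
\#I_n+\#I_m=\#E+\#([1,N]\setminus D).
\end{equation}
Call $\gamma\in E$ \emph{trivial} at $f$ if some move with $\tau=t(1+\kappa\eps t^\gamma+\cdots)$, $\kappa\ne0$, fixes $f$ modulo $t^{N+1}$. By Lemmas \ref{moves} and \ref{double} this happens in each of the following cases:
\begin{enumerate}
\item[(T1)] $p\mid m$ and $\gamma=N$;
\item[(T2)] $\gamma\in\Gamma$, and $i+q_i\gamma>N$ whenever $c_i\ne0$;
\item[(T3)] the type is $(4,m)$ as in \ref{series}, $\gamma=m-4$, and either $d+\gamma>N$, or $d+\gamma=N$ and $p\mid2m+d$.
\end{enumerate}

\begin{lem}[Dimension count]\label{count}
Let $W$ be a vector space of short series modulo $t^{N+1}$. Suppose that at a general point of $W$ all but $r$ elements of $E$ are trivial. Then every branch whose series $f$ has its $N$-jet in $W$ has modality $\ge\dim W-r-1$.
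\end{lem}

\begin{proof}
By \eqref{tri}, $U$ acts on $N$-jets. Let $O$ be the orbit of a general $f\in W$. The pairs $(X,Y)\in R^2$ with leading terms $(t^n,t^m)$, taken modulo $(t^{n+N+1},t^{m+N+1})$, form an affine space of dimension $\#I_n+\#I_m$. It is homogeneous under $U$ and maps equivariantly onto $O$. Composing the moves which belong to the trivial elements of $E$ composes their substitutions $\tau$, and this gives a family of dimension $\#E-r$ in the fibre over $f$. So \eqref{chi} yields $\dim O\le r+\#([1,N]\setminus D)$.

By (R1), the functions $c_i$ with $i\in[1,N]\setminus D$ have independent differentials at each point of the smooth variety $O$. Hence $\dim(O\cap W)\le r$. Scaling adds at most one dimension, and Lemma \ref{mod}(2) applies.
\end{proof}

In the next lemma, and in Section \ref{upper}, $x$ is the coordinate of smaller order.

\begin{lem}\label{wild}
The following branches have modality $\ge2$.
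\begin{enumerate}
\item For $p=2$: those with $\ord x\ge4$, $\ord y\ge6$ and $x_5=0$.
\item For $p=3$: those with $\ord x\ge3$, $\ord y\ge13$ and $x_4y_{14}=x_5y_{13}$.
\end{enumerate}
\end{lem}

\begin{proof}
Both families are irreducible, so we may assume that the orders are exact and the leading coefficients are $1$. By Lemma \ref{mod}(2) it suffices to find three algebraically independent functions which are invariant under all equivalences with $\tau=t+\cdots$.

(1) A change of parameter fixes $x_6,x_7,y_7$ and adds a multiple of $(x_7,y_7)$ to $(x_9,y_9)$. Modulo $Kt^8+t^{10}K[[t]]$, a change of coordinates only adds a multiple of $y$ to $x$. So $y_7$, $x_7-x_6y_7$ and $x_7y_9-x_9y_7$ are invariant.

(2) Let $y^3+Ay^2+By+C$ be the minimal polynomial of $y$ over $K[[x]]$, with $A=\sum_{i\ge5}A_ix^i$, $B=\sum_{i\ge9}B_ix^i$ and $C=-x^{13}+\cdots$. The formula $\Res_t(\varphi\,dx)=\Res_x(\Tr(\varphi)\,dx)$ for $\varphi\in K((t))$ \cite[Chapter II]{S} gives
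\begin{equation}\label{res}
-A_5=\Res_t(y\,dx/x^6)=x_4y_{14}-x_5y_{13}.
\end{equation}
So the family is given by $A_5=0$. Every polynomial of this shape defines a branch of type $(3,13)$, by its Newton polygon. Thus $A_6,A_7,B_9,B_{10}$ are independent on the family.

Give $x,y$ the degrees $3,13$. The monomials belonging to these four coefficients have degree at most $39+8$, so coordinate changes which raise degrees by $10$ or more do not affect them. Modulo such changes, $U$ is generated by $x\mapsto x+O(x^2)$, $y\mapsto y+O(x^5)$ and $y\mapsto u(x)y$ with $u(0)=1$. In characteristic $3$ the first two fix the four coefficients. The third replaces $(A,B)$ by $(A/u,B/u^2)$, and $u^3\equiv1\bmod x^3$. So $A_6$, $B_9$ and $A_6B_{10}+A_7B_9$ are invariant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
First let $W$ consist of all short $N$-jets of a coprime type. By \eqref{chi}, $\dim W-\#E$ equals $\chi=N-\#I_a-\#I_b$, which does not depend on $p$. So the modality is $\ge\chi-1$. It is $\ge\chi$ if $p\mid m$ and $n+N\in\Gamma$, by (T1). The values are:
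\[
\setlength{\arraycolsep}{3pt}
\begin{array}{|c|ccccccccc|}\hline
(a,b)&(4,13)&(5,9)&(6,7)&(4,9)&(4,11)&(5,6)&(3,7)&(4,5)&(4,7)\\\hline
N&6&8&4&3&7&4&2&3&3\\
\chi&3&3&3&2&2&2&1&1&1\\
\text{(T1) for }p&&&&2&11&5&3&2&7\\\hline
\end{array}
\]
By Lemma \ref{mod}(3), each bound extends to all branches whose coordinates have orders $\ge a$ and $\ge b$.

Next let $W$ be spanned by the weights shown below, with $N$ the largest of them. In the rows of multiplicity $4$, both $p$ and $d$ are odd, and $E$ consists of the even numbers in $[m-4,N]$. In the other rows $E=\Gamma\cap[1,N]$, together with $N$ if $p\mid m$. By (T1)--(T3), every element of $E$ is trivial apart from the exceptions shown.
\[
\begin{array}{|l|l|l|c|c|}\hline
&\text{type}&\text{weights of }W&\text{exceptions}&\text{modality}\\\hline
p\ge5&(3,k_1)&p,\ p+3&&\ge1\\
p\ge5&(3,k_2)&p,\ 4p,\ 4p+3,\ 4p+6&3&\ge2\\
p=2&(3,k_1)&2,\ 5&&\ge1\\
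p=2&(3,k_2)&4,\ 10,\ 13&&\ge2\\
p\mid d+12&(4,6)&d,\ d+2&&\ge1\\
p\mid d&(4,6)&d,\ d+2,\ d+4&2&\ge1\\
p\mid d+20&(4,10)&d,\ d+2,\ d+4,\ d+6&4&\ge2\\
p\mid d&(4,10)&d,\ d+2,\ d+4&&\ge2\\
p=2&(5,7)&4,\ 6,\ 11&&\ge2\\
p=3&(5,8)&6,\ 9,\ 14&&\ge2\\\hline
\end{array}
\]
The members of $Z_j$ for which $A$ is a unit are dense in $Z_j$, and their series $f=t^{l_j-k_j}B/A$ has its $N$-jet in $W$. So the first four rows give modality $\ge j$ on $Z_j$. The next four cover $(4,m)$ with $d\ge d_m$.

The remaining cases follow from Lemma \ref{wild} and from the following deformations, in which $s\ne0$.
\begin{itemize}
\item Adding $st^{b-1}$ deforms $(4,7)$ and $(4,11)$ to $(4,6)$ and $(4,10)$ with $d=1$. We have $d_6=1$ for $p=13$, and $d_{10}=1$ for $p=3,7$.
\item For $p=2$, adding $st^4$ to $t^5$ deforms $(5,8)$ to a type $(4,b)$ with $b\ge9$.
\item For $p=3$, adding $st^3$ to $t^a$ deforms every entry of Table \ref{t3} with $a\ge4$ to a type $(3,b)$ with $b\ge7$.
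\item For $p=3$ and type $(4,9)$ with $d\ge6$ we have $y=t^9+O(t^{15})$. With $x=st^3+t^4$ we get $y-s^{-3}x^3+s^{-7}x^4=s^{-4}t^{13}+O(t^{15})$, so Lemma \ref{wild}(2) applies.\qedhere
\end{itemize}
\end{proof}

\section{Adjacencies and proof of the main theorem}\label{upper}

\begin{prop}\label{open}
Branches near an admissible branch are admissible. Branches near a member of $\mS$ belong to $\mS$, up to equivalence.
\end{prop}

\begin{proof}
Let $\psi$ be a non-excluded representative of type $(a,b)$, and let a nearby branch have type $(\tilde a,\tilde b)$. We may assume $\tilde a\ge3$, and we use Lemma \ref{semi} throughout.

\smallskip
\noindent\textbf{Case 1:} $\tilde a=a=3$. For $p\ne3$ the passage to the form $(t^3,y)$ is given by regular functions of the coefficients, and $Z_1,Z_2$ are closed. For $p=3$ only $\tilde b\ge13$ needs attention. Subtract powers of $x$ from $y$ to get $\ord y\ge13$. The inequality $x_4y_{14}\ne x_5y_{13}$ holds at $\psi$, hence nearby. By \eqref{res} it does not depend on the parameter, so the nearby branch is admissible.

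\smallskip
\noindent\textbf{Case 2:} $\tilde a=3<a$. For the types $(4,5)$, $(4,6)$, $(4,10)$ we have $\rho_6=3$, $\rho_{11}=5$, $\rho_{17}=7$ respectively, which gives $\tilde b\le5,10,16$. For the other types we use $\tilde b\le\delta+1$. This bound is $10$ for $(4,7)$, $11$ for $(5,6)$, $13$ for $(4,9)$ and $(5,7)$, and at most $16$ for $(4,11)$ and $(5,8)$. For $p\ge5$ this suffices, since $k_1\ge14$ and $k_2\ge32$. For $p=2$ the admissible types give $\tilde b\le13<k_2$.

For $p=3$ the types $(4,9)$, $(5,7)$, $(5,8)$ remain. At $\psi$ the series
\[
x',\qquad xx',\qquad t^9x',\qquad y'
\]
have the orders $3,7,12,8+d$ with $d\in\{1,2,5\}$, or $4,9,13,b-1$. So they are linearly independent modulo $t^{14}$, at $\psi$ and nearby. If $\tilde b\ge13$, the nearby branch has $\ord x=3$ and $y=\sum_{i=1}^4\alpha_ix^i+\bar y$ with $\ord\bar y\ge13$. Modulo $t^{14}$, the series $x^3x'$ is a multiple of $t^9x'$. Therefore
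\[
t^9x'\equiv x_4t^{12}-x_5t^{13}\qquad\text{and}\qquad\bar y'\equiv\bar y_{13}t^{12}-\bar y_{14}t^{13}
\]
are independent, and the branch is admissible as in Case 1.

\smallskip
\noindent\textbf{Case 3:} $\tilde a=a\ge4$. For a fixed coprime type, the reduction to a short series can be done with monomials $g,h$, so it is regular in the coefficients and fixes $\psi$. Hence $d$ does not increase. For the types $(4,6)$, $(4,10)$ with $p$ odd, $d$ does not increase because $\delta$ does not. For $p$ odd, $(4,7)$ deforms to $(4,6)$, and $(4,11)$ to $(4,10)$, only with $d=1$, since after normalizing $x=t^4$ the coefficient $y_b$ stays non-zero. For $p=2$ the condition $x_5\ne0$ is open and independent of the parameter. No other smaller type is subject to a condition.

\smallskip
\noindent\textbf{Case 4:} $\tilde a=4$, $a=5$. The nearby branch has $x_5\ne0$, so $\ord x=4$ unless $\tilde b=5$. If $b\le7$, then $\rho_8=3$ gives $\tilde b\le7$, and the branch is admissible. Let $b=8$, so that $p$ is odd. If $\tilde b\ge10$, then $y\equiv\alpha x+\beta x^2\bmod t^{10}$, which implies
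\[
x_4y_9-x_9y_4=2(x_5y_8-x_8y_5).
\]
This fails at $\psi$, hence nearby. So $\tilde b\le9$, which suffices for $p\ne3$. For $p=3$, Section \ref{lower} showed that an excluded branch of type $(4,9)$ is a limit of branches of multiplicity $3$ and modality $\ge2$. There are none of these near $\psi$: the nearby branches of multiplicity $3$ are admissible by Case 2, and so have modality $\le1$ by Case 1, Section \ref{s23} and Lemma \ref{mod}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Sections \ref{s5} and \ref{s23}, the admissible branches with bounded $\delta$ are equivalent to members of finitely many families with at most one parameter, and those in $\mS$ form finitely many classes. By Proposition \ref{open} and Lemmas \ref{semi} and \ref{mod}(1), admissible branches therefore have modality $\le1$, and the members of $\mS$ are simple. All other branches have modality $\ge2$ by Proposition \ref{low}.

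The entries of the tables are admissible, and they are not simple by Proposition \ref{low}. So they are unimodal. Conversely, an admissible branch outside $\mS$ has been reduced to one of the listed normal forms. In multiplicity $3$ with $p\ne3$ it remains to check the condition in the table. The branch lies in $Z_1\setminus Z_2$ and is thus unimodal. Its normal form then lies in $Z_1\setminus Z_2$ as well, since otherwise it would be simple or of modality $\ge2$.
\end{proof}

\end{document}
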